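# Exact High-Frequency Spin Spectrum of the Lightly Doped $t$-$J$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical spin structure factor of the square-lattice $t$-$J$ model is determined exactly at frequencies of order $t$, in the limit where the doping $\delta$, $J/t$ and $T/t$ are small and $\delta$ exceeds some fixed power of $J/t$. The estimates are uniform in the lattice size, so they hold at finite hole density in the thermodynamic limit. It is proved that $S(q,\omega)/\delta$ tends to an explicit spectrum independent of $T$ and $J$. At $Q=(\pi,\pi)$ it consists of a sharp line at $\omega=8t$, with weight $1/12$ per hole, and a continuum that is given by elliptic integrals and vanishes at $\omega=4t$. The share of this high-frequency part in the susceptibility tends to zero. For $\delta t\ll J$, the low-frequency part is proved to be the temperature-dependent spectrum of the Heisenberg antiferromagnet.

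PACS numbers: 71.27.+a, 71.10.Fd, 75.40.Gb

&nbsp;

Electrons that hop without double occupancy and interact through an antiferromagnetic exchange define the $t$-$J$ model, the standard description of a doped Mott insulator and of the copper oxide planes [1]. The model has two energy scales, the hopping $t$ and the exchange $J$. A basic question is how the spin fluctuations are divided between them.

Finite-temperature Lanczos calculations on small clusters [2] found two components in the spin spectrum, and attributed the upper one to free-fermion-like motion. Huang and Feng [3] obtained two components at $Q=(\pi,\pi)$ from a second-order expansion about the fermion-spin mean-field theory. In their results the upper component is nearly temperature independent and is suppressed in the susceptibility, while the lower one depends on temperature. The spectrum has since been studied by memory-function methods [4], quantum Monte Carlo simulation [5], the functional renormalization group [6] and self-consistent magnon theory [7]. Spin spectra have also been measured in a polarized cold-atom system [8]. These calculations rely on finite clusters, analytic continuation or approximate closure of the equations. Exact spectra are known for special chains [9], but to our knowledge no exact line shape has been derived for the doped model in two dimensions. In this paper we derive the high-frequency line shape in a controlled limit, Eqs. (13) and (16), and prove the properties proposed in Ref. [3] in that limit. No decoupling is made, and nothing is assumed about magnetic order, pairing or phase separation.

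We build on Nagaoka's theorem for one hole at $J=0$ [10,11], and on the picture of a ferromagnetic droplet around a hole at small $J/t$ [12,13] or low temperature [14]. The scattering of one hole by one overturned spin also goes back to Nagaoka [10], and was recently used in Ref. [15] for the triangular lattice. The new results are the proof that this two-body problem controls the high-frequency spin spectrum of the unpolarized many-hole system, and the line shape that follows.

The no-double-occupancy constraint is kept exactly. We take a periodic lattice of $N=L^2$ sites, with $L\ge4$ even and $N_h=\delta N\ge1$ holes, and write $H=H_t+H_J$ with

$$
H_t=-t\sum_b\Theta_b,\qquad H_J=J\sum_{b}\Big({\bf S}_i\cdot{\bf S}_j-\tfrac14 n_in_j\Big). \tag{1}
$$

Here $b=\langle ij\rangle$ runs once over the nearest-neighbor bonds, $\Theta_b=\sum_\sigma(C^\dagger_{i\sigma}C_{j\sigma}+{\rm h.c.})$ is built from constrained electron operators, $t>0$ and $J\ge0$. Averages refer to the Gibbs state $\rho$ at fixed $N_h$ and temperature $T=1/\beta$, and $T=0$ means the limit of this state. The state $\rho$ is invariant under the lattice symmetries and spin rotations. The small parameter is

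$$
\varepsilon=\delta+\sqrt{(J+T)/t}. \tag{2}
$$

No constant below depends on $L$.

We first bound the kinetic energy. Let $h_i=1-n_i$, and let $P_b$ project on the states with exactly one hole on the bond $b$. Since $\Theta_b^2=P_b$, we have a decomposition into positive terms, of the kind used in Ref. [16]:

$$
H_t+4tN_h=tD,\qquad D=\sum_bD_b,\qquad D_b=P_b-\Theta_b+2h_ih_j\ge0. \tag{3}
$$

We claim that for $\varepsilon\le1/4$,

$$
0\le\langle D\rangle\le81\,\varepsilon N_h. \tag{4}
$$

It suffices to treat $T>0$. The logarithm of the partition function $Z(t)$ is convex in $t$, so $\langle H_t\rangle\le T\ln[Z(0)/Z(t)]$. Let $Z_H$ be the partition function of the undoped lattice, and $Z_A$ that of the undoped lattice with a set $A$ of sites deleted. Each exchange term lies between $-J$ and $0$, and therefore

$$
Z_A\le Z_H\le\big(2e^{4\beta J}\big)^{|A|}Z_A .
$$

In particular $Z(0)=\sum_{|A|=N_h}Z_A\le\binom{N}{N_h}Z_H$.

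For a lower bound on $Z(t)$, put $\ell=\lfloor1/(2\sqrt\varepsilon)\rfloor\ge1$. Then $4\ell^2\delta\le1$, and the lattice contains $M\ge N/4\ell^2\ge N_h$ disjoint $\ell\times\ell$ squares. Choose $N_h$ of them, with union $A$. In each chosen square put all spins up and one hole in its lowest orbital, of energy $-4t\cos[\pi/(\ell+1)]$. Leave the other spins arbitrary.

Different choices give orthogonal subspaces. Hopping across the edge of a chosen square has no matrix elements within such a subspace, and the exchange terms touching $A$ are nonpositive. Peierls' inequality thus gives

$$
Z(t)\ge\binom{M}{N_h}\,e^{4\beta tN_h\cos[\pi/(\ell+1)]}\,\big(2e^{4\beta J}\big)^{-\ell^2N_h}Z_H .
$$

The ratio of the two binomial coefficients is at most $(eN/M)^{N_h}\le(4e\ell^2)^{N_h}$, so the positional entropy of the holes leaves no term in $\ln\delta$. We obtain

$$
\frac{\langle D\rangle}{N_h}\le\frac{2\pi^2}{(\ell+1)^2}+\frac{4J\ell^2}{t}+\frac Tt\big[\ell^2\ln2+\ln(4e\ell^2)\big]\le\Big(8\pi^2+\frac54\Big)\varepsilon,
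$$

which proves Eq. (4).

This bound determines the state near a hole. Fix a square $\Lambda$ of side at least 3 and smaller than $L$, and let $D_\Lambda=\sum_{b\subset\Lambda}D_b$. Consider a vector annihilated by $D_\Lambda$. Its amplitudes vanish on configurations with adjacent holes, and their modulus is unchanged when a hole hops. Two holes can always be brought together by hops, so the vector has no component with two or more holes.

For one hole we follow Refs. [10,11]. Use the basis

$$
(-1)^{x_1+x_2}C_{x\sigma_x}\prod_yC^\dagger_{y\sigma_y}|0\rangle,
$$

with a fixed order in the product. Every nonzero matrix element of $\Theta_b$ is then $+1$, so the amplitude itself is unchanged by a hop.

Hops connect all one-hole configurations with the same $S^z$. To exchange opposite spins on neighboring sites $i,j$, bring the hole to a plaquette containing them along a path that avoids $i$ and $j$. Carrying it around the plaquette rotates three spins cyclically. Two of the three are equal, so the rotations produce every arrangement, including the desired one. Then retrace the path.

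The one-hole kernel therefore contains exactly one vector for each $S^z$. It is the Nagaoka multiplet, an irreducible spin representation of dimension $|\Lambda|$. Call its projector $\Pi$, and let $\Pi_0$ project on the states without holes in $\Lambda$. There is a number $\Delta_\Lambda>0$, depending only on $\Lambda$, such that $D_\Lambda\ge\Delta_\Lambda(1-\Pi_0-\Pi)$.

The reduced density matrix $\rho_\Lambda$ commutes with the hole number and the total spin of $\Lambda$. Put $\sigma=(1-\Pi_0)\rho_\Lambda(1-\Pi_0)/\delta$. Translation invariance and Eq. (4) give ${\rm tr}\,\sigma D_\Lambda\le81|\Lambda|\varepsilon$, and hence ${\rm tr}\,\sigma(1-\Pi)=O(\varepsilon)$. The mean hole number in $\Lambda$ is $\delta|\Lambda|$, so ${\rm tr}\,\sigma\Pi=|\Lambda|+O(\varepsilon)$. By Schur's lemma $\Pi\sigma\Pi=[1+O(\varepsilon)]\Pi$. By the Schwarz inequality the off-diagonal block $\Pi\sigma(1-\Pi)$ has trace norm $O(\sqrt\varepsilon)$.

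Consequently, if $X$ acts in $\Lambda$, conserves its hole number and annihilates its hole-free states, then

$$
\big|\langle X\rangle/\delta-{\rm tr}\,\Pi X\big|\le C_\Lambda\|X\|\sqrt\varepsilon. \tag{5}
$$

We shall compare with a reference system, which has $N_h=1$ and $J=T=0$ on the same periodic lattice. By the argument above, its state is the uniform mixture of the Nagaoka multiplet, and $\langle D\rangle=0$. Thus $N\langle X\rangle_{\rm ref}={\rm tr}\,\Pi X$ exactly.

We now turn to the spin dynamics. With $S^z_q=N^{-1/2}\sum_xe^{iq\cdot x}S^z_x$, the dynamical structure factor and susceptibility are

$$
S(q,\omega)=\sum_{m,m'}\rho_m\,|\langle m'|S^z_q|m\rangle|^2\,\delta_D(\omega-E_{m'}+E_m), \tag{6}
$$

$$
\chi''(q,\omega)=S(q,\omega)-S(q,-\omega)=(1-e^{-\beta\omega})S(q,\omega), \tag{7}
$$

where $\delta_D$ is the Dirac function. Write ${\cal L}=[H,\,\cdot\,]$. For odd $n$, inversion and translation symmetry give

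$$
M_n(q)\equiv\int_0^\infty\omega^n\chi''(q,\omega)\,d\omega=\frac12\sum_xe^{-iq\cdot x}\big\langle[S^z_x,{\cal L}^nS^z_0]\big\rangle. \tag{8}
$$

The commutators confine this expression to a square $\Lambda$ of side $2n+1$. No information on long-distance correlations is therefore needed.

Expand Eq. (8) in $t$ and $J$. The term without hopping is $O(J^n)$. Every other term contains a factor $\Theta_b$, and so annihilates the hole-free states of $\Lambda$. The mixed terms are then $O(\delta t^{n-1}J)$, and Eq. (5) applies to the term of order $t^n$. Since $J/t\le\varepsilon^2$, we find

$$
\left|\frac{M_n(q)}{\delta\,t^n}-m_n(q)\right|\le C_n\left[\sqrt\varepsilon+\frac{(J/t)^n}{\delta}\right], \tag{9}
$$

where $m_n=NM_n^{\rm ref}/t^n$ and $C_n$ depends only on $n$. This holds for all $q$ once $\varepsilon$ is below a threshold depending only on $n$. The lattice is then automatically large enough, because $L^2\ge1/\varepsilon$.

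The reference moments can be evaluated exactly. We set $t=1$ for this purpose. In an average over the multiplet, the $zz$ correlation function is one third of the sum over the three spin components. That sum is a scalar, so it can be computed in the member $\Psi$ with all spins up and uniform hole amplitude. There are three contributions.

First, $S^+_q\Psi=0$. Second, for $q\ne0$, $S^z_q\Psi$ is a free hole of momentum $q$. It has squared norm $1/4N$ and excitation energy

$$
x_q=4(1-\gamma_q),\qquad\gamma_q=\tfrac12(\cos q_1+\cos q_2).
$$

At $q=0$ it has zero excitation energy and does not contribute to the moments.

Third, $S^-_q\Psi$ contains one down spin. Give the configuration with the down spin at $y$ and the hole at $y+r$ the amplitude $N^{-1}e^{iq\cdot y}f(r)$, with $r\neq0$. Such a state has squared norm $N^{-1}\sum_r|f(r)|^2$, and $S^-_q\Psi$ corresponds to $f\equiv1$. The operator $H+4$ acts on $f$ as

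$$
({\cal H}_qf)(r)=4f(r)-\sum_{e:\,r+e\ne0}f(r+e)-{\bf 1}_{|r|=1}\,e^{iq\cdot r}f(-r), \tag{10}
$$

where $e$ runs over the four unit vectors. The last term exchanges the hole with the down spin. This operator is Hermitian, and $0\le{\cal H}_q\le8$.

The vector $v_q={\cal H}_q1$ is supported on the four neighbors of the origin, where $v_q(e)=1-e^{iq\cdot e}$. Therefore, for odd $n\ge3$,

$$
m_n(q)=\frac13\Big[\frac14x_q^n+\frac12\langle v_q|{\cal H}_q^{\,n-2}|v_q\rangle\Big].
$$

When $L$ is large compared with $n$, we may take ${\cal H}_q$ here on the infinite lattice. Let $\nu_q$ be its spectral measure for the vector $v_q$. Then $m_n(q)=\int x^ns_q(x)\,dx$, with

$$
s_q(x)=\frac1{12}\,\delta_D(x-x_q)+\frac{\nu_q(x)}{6x^2},\qquad 0<x\le8. \tag{11}
$$

To find $\nu_q$, introduce the lattice Green's function

$$
g_r(z)=\int\frac{d^2k}{(2\pi)^2}\,\frac{e^{ik\cdot r}}{z-4+4\gamma_k},\qquad g\equiv g_0 .
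$$

Without its last term, Eq. (10) describes a free particle on a lattice with the origin removed. Its resolvent on the four neighbors is $\Gamma_{ee'}=g_{e-e'}-g_eg_{e'}/g$. The last term is the $4\times4$ matrix $(V_q)_{ee'}=-e^{iq\cdot e}\delta_{e',-e}$. Dyson's equation then gives

$$
R_q(z)\equiv\int\frac{\nu_q(x)\,dx}{z-x}=v_q^\dagger\,\big(\Gamma^{-1}-V_q\big)^{-1}v_q, \tag{12}
$$

which determines $s_q$ at every wave vector. We can now state the main result.

**(I)** *Fix any $\lambda>0$. Consider any sequence of systems with $\delta\to0$, $J/t\to0$, $T/t\to0$ and $\delta\ge(J/t)^\lambda$, and any allowed wave vectors $q\to q_0$. If $F$ is continuous on $[0,\infty)$, vanishes near $0$ and grows at most polynomially, then*

$$
\frac1\delta\int_0^\infty F(\omega/t)\,S(q,\omega)\,d\omega\;\longrightarrow\;\int F(x)\,s_{q_0}(x)\,dx. \tag{13}
$$

*The same holds with $\chi''$ in place of $S$.*

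To prove this, fix an odd $p>\max(\lambda,2)$. For $n\ge p$ the right side of Eq. (9) tends to zero, and $m_n(q)$ is continuous in $q$. Hence all even moments of the positive measure $\delta^{-1}x^p\chi''(q,tx)\,t\,dx$ on $x\ge0$ converge to those of $x^ps_{q_0}(x)\,dx$. In the variable $x^2$, this is convergence of all moments to those of a measure with compact support, which its moments determine uniquely. The measures therefore converge weakly.

The higher moments are bounded, so the convergence extends to continuous test functions of polynomial growth, and in particular to $F(x)/x^p$. This proves the statement for $\chi''$. It follows for $S$ because $e^{-\beta\omega}\to0$ uniformly on the support of $F(\omega/t)$.

Since the lattice sizes in (I) are arbitrary, the thermodynamic limit may be taken first. The ratio $T/J$ is unrestricted, and $T=0$ and $J=0$ are included. The lower bound on $\delta$ only keeps the tail of the undoped spectrum below the contribution of the holes.

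At the antiferromagnetic wave vector the result has a closed form. Let $u=(1,1,1,1)^{\rm T}$. Then $v_Q=2u$ and $V_Qu=u$. By the square symmetry $u$ is also an eigenvector of $\Gamma$, and the identity $1/g=z-4-u^\dagger\Gamma u$ shows that its eigenvalue is $(z-4-1/g)/4$. Equation (12) becomes

$$
R_Q(z)=-16+\frac{64\,g(z)}{1+(8-z)\,g(z)}. \tag{14}
$$

For $0<x<8$ put $\kappa=(x-4)/4$. Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $|\kappa|$ and $\sqrt{1-\kappa^2}$. The boundary value of the Green's function is [17]

$$
g(x+i0)=\frac{{\rm sgn}(\kappa)\,K-iK'}{2\pi}. \tag{15}
$$

Its imaginary part is nonzero, so the denominator in Eq. (14) does not vanish on $(0,4)$ or $(4,8)$. At the points $0$, $4$ and $8$, $R_Q$ grows at most logarithmically, which excludes point masses. Hence $\nu_Q$ has only the density

$$
-\frac1\pi{\rm Im}\,R_Q=-\frac{64}{\pi}\,\frac{{\rm Im}\,g}{|1+(8-x)g|^2}.
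$$

In the sense of Eq. (13), we have therefore proved for $\omega>0$ that

$$
\boxed{\begin{aligned}
\frac{S(Q,\omega)}{\delta}&\;\longrightarrow\;\frac1{12}\,\delta_D(\omega-8t)+\frac1t\,c\!\left(\frac\omega t\right),\\[4pt]
c(x)&=\frac{K'}{3(1+\kappa)^2\Big\{\big[\pi+2(1-\kappa)\,{\rm sgn}(\kappa)K\big]^2+4(1-\kappa)^2K'^2\Big\}},
\end{aligned}} \tag{16}
$$

with $c(x)=0$ for $x>8$. The expansions of the elliptic integrals give

$$
c(x)\sim\frac{2\pi}{3x^2\ln^2x}\quad(x\to0),\qquad c(x)\sim\frac1{12\ln(16/|x-4|)}\quad(x\to4),\qquad c(8^-)=\frac1{24\pi}. \tag{17}
$$

The first-moment sum rule, which was not used above, provides a check. A hop changes the staggered magnetization by $\pm1$. The hopping therefore contributes $-\langle H_t\rangle/2N$ to $M_1(Q)$, and this equals $2t\delta[1+O(\varepsilon)]$ by Eq. (4). On the other hand, $R_Q(0^-)=-8$ gives $\int x\,s_Q\,dx=\frac23+\frac43=2$. The line thus carries one third of the hopping sum rule, and the continuum carries the other two thirds.

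Equation (16) gives a precise form to the picture of Refs. [2,3]. The spectrum at $Q$ is divided into a lower and an upper part by a zero at $\omega=4t$, which comes from the van Hove singularity. The whole limiting line shape is independent of temperature. The sharp line is the proposed free-fermion-like component: it is the density response of a free hole, seen along the polarization of its droplet. Its weight is the product of $1/4$ from the missing spin and $1/3$ from the average over directions. The transverse response is a hole-magnon continuum, so a free-particle description alone misses most of the hopping sum rule.

The suppression in the susceptibility also follows. Fix $0<a<8$. By (I), the frequencies $\omega>at$ contribute

$$
2\int_{at}^\infty\frac{\chi''(Q,\omega)}{\omega}\,d\omega=\frac{2\delta}{t}\left[\frac1{96}+\int_a^8\frac{c(x)}x\,dx+o(1)\right] \tag{18}
$$

to the static susceptibility $\chi(Q)$. The contribution of any window $a't<\omega<at$ is likewise $(2\delta/t)[\int_{a'}^ac(x)\,dx/x+o(1)]$. By Eq. (17) this integral diverges as $a'\to0$. All contributions are nonnegative, so the share of $\omega>at$ in $\chi(Q)$ tends to zero for every fixed $a$.

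It remains to identify the low-frequency part. For this we use a finite resolution in wave vector. For an operator $X$, define its spectrum $S_X$ by $\langle X^\dagger X(\tau)\rangle=\int e^{i\omega\tau}S_X(\omega)\,d\omega$. If $Y=\sum_xa_xS^z_x$ is a fixed nonzero finite sum, then

$$
S_Y(\omega)=N^{-1}\sum_q|a_q|^2S(q,\omega),\qquad a_q=\sum_xa_xe^{-iq\cdot x}.
$$

The weight $|a_q|^2$ can be concentrated as closely about $Q$ as desired.

**(II)** *Let $0<J\le t$, $\delta t/J\to0$ and $T/J\to\theta$, with $0<\theta<\infty$. Every subsequence has a further subsequence along which $\rho$ converges on finite regions to an equilibrium (KMS) state $\varphi$ of the undoped Heisenberg antiferromagnet at $T/J=\theta$. Along it, $S_Y$ converges weakly in the variable $\omega/J$, without loss of weight, to the spectrum of $Y$ in $\varphi$. Different values of $\theta$ give different spectra.*

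For the proof set $J=1$, and let $X$ and $Y$ be arbitrary polynomials in finitely many spin operators. Denote the evolutions generated by $H$ and $H_J$ by $\alpha_\tau$ and $\alpha^0_\tau$. Duhamel's formula reads

$$
\alpha_\tau(Y)-\alpha^0_\tau(Y)=i\int_0^\tau ds\;\alpha_{\tau-s}\big([H_t,\alpha^0_s(Y)]\big).
$$

Since $\alpha_s^0(Y)$ commutes with every $h_i$, the operator $W_b=[\Theta_b,\alpha^0_s(Y)]$ satisfies $W_b=P_bW_bP_b$. The trace norm of $\rho^{1/2}W_b\rho^{1/2}$ is therefore at most $\langle P_b\rangle\|W_b\|\le2\delta\|W_b\|$. The Lieb-Robinson bound for $H_J$ [18] bounds $\sum_b\|W_b\|$ for $|s|\le|\tau|$, independently of $L$ and $t$.

Let $X_\eta$ be the average of $\alpha_s(X)$ over $s$ with a normalized Gaussian of width $\eta$. Shifting $s$ by $i\beta/2$ gives $\|\rho^{1/2}X_\eta\rho^{-1/2}\|\le e^{\beta^2/8\eta^2}\|X\|$. Combining these estimates, we get

$$
\big|\big\langle X_\eta\,[\alpha_\tau(Y)-\alpha^0_\tau(Y)]\big\rangle\big|\le C\,e^{\beta^2/8\eta^2}\,\delta t\;\longrightarrow0, \tag{19}
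$$

where $C$ depends only on $X$, $Y$ and $\tau$.

To remove the smoothing, note that

$$
\big\langle(X-X_\eta)(X-X_\eta)^\dagger\big\rangle=\int\big(1-e^{-\eta^2\omega^2/2}\big)^2S_{X^\dagger}\,d\omega\le\eta\int|\omega|\,S_{X^\dagger}\,d\omega .
$$

The last integral is uniformly bounded. Indeed, the first moment is $\langle X[H,X^\dagger]\rangle=O(1+\delta t)$. Also, the detailed balance relation $S_{X^\dagger}(-\omega)=e^{-\beta\omega}S_X(\omega)$ bounds $\int_{\omega<0}|\omega|S_{X^\dagger}d\omega$ by $T\|X\|^2$. Replacing $X_\eta$ by $X$ in Eq. (19) thus costs $O(\sqrt\eta)$, by the Schwarz inequality. Since $\eta$ is arbitrary, $\langle X\alpha_\tau(Y)\rangle-\langle X\alpha^0_\tau(Y)\rangle\to0$.

Choose a subsequence along which all local averages converge. The probability of a hole in any fixed region tends to zero, so the limit is a state $\varphi$ of the spin system. By the Lieb-Robinson bound, $\alpha^0_\tau(Y)$ is approximated in norm, uniformly in $L$, by the evolution within a fixed large square. On the hole-free states of that square this is the Heisenberg evolution.

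The time correlation functions therefore converge to those of the Heisenberg model in $\varphi$, and Lévy's continuity theorem gives weak convergence of the spectra. Stationarity and detailed balance pass to the limit for all local operators, and together they are the KMS condition [19].

Finally, let $Y=\sum_x a_xS^z_x$ again. A KMS state of a quantum spin system is faithful [19], and $Y$ does not commute with the Heisenberg Hamiltonian. Its limiting spectrum is thus not concentrated at $\omega=0$. Since $S_{Y^\dagger}=S_Y$, detailed balance then recovers $\theta$ from that spectrum. This completes the proof of (II).

The two statements can hold together, for instance when $\delta=(J/t)^2$, $T=\theta J$ and $J/t\to0$. The system then has the spectrum of an antiferromagnet at frequencies of order $J$. At frequencies of order $t$ it has the spectrum of independent holes in randomly oriented ferromagnets.

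These results are asymptotic. We have not estimated the constants $C_n$, and we make no quantitative claim at the cuprate value $J/t\approx0.3$, where a ferromagnetic droplet is not expected to form [13]. The convergence refers to integrated spectra, so at finite $\varepsilon$ the line may be broadened and the zero filled in. The shape of the low-frequency part for $\delta t\gtrsim J$ is not determined here.

To summarize, we have proved the two-component structure of the spin spectrum of the two-dimensional $t$-$J$ model at small doping, exchange and temperature, uniformly in the system size. The high-frequency part is proportional to $\delta$, independent of temperature and negligible in the susceptibility. It is given at every wave vector by Eqs. (11) and (12), and in closed form at $Q$ by Eq. (16). For $\delta t\ll J$ the low-frequency part is the Heisenberg spectrum at temperature $T$. Equation (16) has no adjustable parameter, so it can serve as a benchmark for approximate theories and simulations.

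---

[1] P. W. Anderson, Science **235**, 1196 (1987); F. C. Zhang and T. M. Rice, Phys. Rev. B **37**, 3759 (1988).

[2] J. Jaklič and P. Prelovšek, Phys. Rev. Lett. **74**, 3411 (1995); Adv. Phys. **49**, 1 (2000).

[3] Z. Huang and S. Feng, arXiv:cond-mat/9805308.

[4] P. Prelovšek, I. Sega, and J. Bonča, arXiv:cond-mat/0306366; A. A. Vladimirov, D. Ihle, and N. M. Plakida, arXiv:0908.2557.

[5] C. J. Jia *et al.*, Nat. Commun. **5**, 3314 (2014).

[6] J. Arnold, P. Kopietz, and A. Rückriegel, arXiv:2510.01909.

[7] R. Andrei, I. Morera, J. B. Curtis, I. Bloch, and E. Demler, arXiv:2604.15234.

[8] M. L. Prichard *et al.*, Nat. Phys. **21**, 1548 (2025).

[9] M. Arikawa and Y. Saiga, arXiv:cond-mat/0607444.

[10] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[11] H. Tasaki, Phys. Rev. B **40**, 9192 (1989); Prog. Theor. Phys. **99**, 489 (1998).

[12] V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

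[13] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).

[14] R. Raghavan and V. Elser, Phys. Rev. Lett. **75**, 4083 (1995); Y. Xiao and Y. Wan, arXiv:2610.23013.

[15] Y. Zhang and C. D. Batista, arXiv:2607.20726.

[16] M. Kollar, R. Strack, and D. Vollhardt, Phys. Rev. B **53**, 9225 (1996).

[17] E. N. Economou, *Green's Functions in Quantum Physics*, 3rd ed. (Springer, Berlin, 2006), Chap. 5.

[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for lattice fermions, B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553.

[19] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, Berlin, 1997), Sec. 5.3.
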